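\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Nm}{\mathrm N}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Sper}{Sper}

\title{Real implicitization without a rational inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boege and Solus described a statistical model by a single system of polynomial constraints when its parametrization is a birational map of the ambient spaces with positive denominators. We show that no rational inverse is needed. Suppose that each point of the model has only one real preimage, even when the inequalities on the parameters are ignored. Then such a system exists if and only if the model is closed in a Zariski open set. The same holds for non-identifiable models whose real fibers lie in the parameter space and have odd Euler characteristic. Away from a hypersurface, we give formulas for constraints in terms of norms, and we obtain the vanishing ideal as a saturation. We also prove a converse: in an irreducible model of dimension at least two, all submodels have generic descriptions of this kind exactly when the real preimage is generically unique. Skew-normal models and Gaussian mixtures illustrate the two alternatives.
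\end{abstract}

\maketitle

\section{Introduction}

A parametric model in algebraic statistics is the image $\M=\alpha(\Theta)$ of a parameter space under a rational map. The set $\Theta$ is usually \emph{basic}, that is, the solution set of one system of polynomial equations, inequalities and inequations. Quantifier elimination writes $\M$ as a finite union of basic sets. For inference one wants a single system, because then every constraint holds on the whole model and one violated constraint refutes it; see for instance the tests in \cite{SDL}. Following Boege and Solus \cite{BS}, we call such a system a \emph{Markov property} of $\M$.

Their main result \cite[Theorem~3.10]{BS} produces a Markov property when $\alpha$ is a birational map of the ambient affine spaces and its denominators, and those of its inverse, are positive. Under similar hypotheses they express the vanishing ideal as a saturation \cite[Theorem~3.11]{BS}; a version for ideals which uses only a rational left inverse is \cite[Lemma~4.8]{BKMS}. Since then, Solus \cite[Theorem~10]{Solus} has obtained elements of the vanishing ideal for generically birational parametrizations, and Am\'endola, Boege, Hollering and Misra \cite{ABHM} have described the Lyapunov models of all simple graphs. These results recover the parameters by rational functions. The poset method of \cite{GKS} needs no inverse but concerns equations only. Parametric Hermite matrices \cite{GS} handle inequalities for generically finite maps, but they lead to unions of basic sets, valid off a hypersurface.

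We show that the existence of Markov properties depends on the real fibers of $\alpha$. Let $X\supseteq\Theta$ be the set obtained by dropping the inequalities on the parameters. We call the model \emph{real-identifiable} if each of its points has exactly one preimage in $X$. There may be many complex preimages, so the parameters need not be rational functions on the model. Our main result, Theorem~\ref{thm:main}, says that a real-identifiable model has a Markov property if and only if it is closed in a Zariski open set. This condition always holds when $\Theta$ is compact. Even without it, the model is generically described by as many inequalities as $\Theta$. We assume nothing about ambient dimensions, irreducibility, singularities or signs of denominators. The theorem also covers non-identifiable models whose fibers lie in $\Theta$ and have odd Euler characteristic.

Theorems~\ref{thm:explicit} and~\ref{thm:ideal} give formulas for inequalities and for the vanishing ideal in terms of an algebraic inverse of $\alpha$. The two theorems of \cite{BS} fall under the case of an inverse of degree one. Theorem~\ref{thm:converse} shows that real identifiability is the right hypothesis. For irreducible models of dimension at least two, its generic version is \emph{equivalent} to the existence of generic Markov properties for all submodels. The same theorem shows that a rational inverse is needed precisely for transferring arbitrary inequations. Identifiability in the usual statistical sense is not enough: Example~\ref{ex:bad} is a globally identifiable Gaussian mixture with linear parameter constraints and no Markov property.

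The proofs combine classical tools. That injectivity over $\R$ forces odd degree goes back to Bia{\l}ynicki-Birula and Rosenlicht \cite{BR}, and the parity of the Euler characteristic in algebraic families is a standard device \cite{AK}. Lemmas~\ref{lem:glue} and~\ref{lem:obstruction} belong to Br\"ocker's theory of basic sets \cite{Broecker,ABR}, and we include proofs of the forms we need. The central step, Lemma~\ref{lem:descent}, uses Springer's theorem on quadratic forms to move a system of inequalities down a field extension of odd degree. Related questions on orderings under field extensions are studied in \cite{BLS}.

\section{Preliminaries}

Our general references are \cite{BCR} for real algebraic geometry and \cite{Lam} for quadratic forms. Topological terms refer to the Euclidean topology unless the Zariski topology is named. The vanishing ideal of a set $S$ is denoted by $I(S)$.

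\subsection{Models and Markov properties}

Let $\check A=\R[\theta_1,\dots,\theta_n]$ and $A=\R[x_1,\dots,x_m]$. Throughout, a model is given by finitely many polynomials $f_i$, $u$, $p_1,\dots,p_r$ and $a_1,\dots,a_m$ in $\check A$, with $r\ge1$, through
\begin{equation}\label{eq:model}
\begin{aligned}
X&=\{\theta\in\R^n: f_i(\theta)=0,\ u(\theta)\ne0\}, &\qquad \alpha&=(a_1/u,\dots,a_m/u),\\
\Theta&=\{\theta\in X: p_1(\theta)\ge0,\dots,p_r(\theta)\ge0\}, & \M&=\alpha(\Theta).
\end{aligned}
\end{equation}
All denominators and inequations are collected in $u$. A strict inequality $p_j>0$ is imposed by making $p_j$ a factor of $u$. The \emph{fiber} over $x\in\R^m$ is $X_x=\{\theta\in X:\alpha(\theta)=x\}$.

A set is \emph{basic} if it can be written like $\Theta$, and a \emph{Markov property} is such a description of $\M$. Let $W\subseteq\R^m$ be an irreducible algebraic set. A set $S\subseteq W$ is \emph{generically basic in $W$ with $k$ inequalities} if there are $s,q_1,\dots,q_k\in A\setminus I(W)$ such that
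\[
S\cap\{s\ne0\}=\{x\in W: s(x)\ne0,\ q_1(x)>0,\dots,q_k(x)>0\}.
\]
After multiplying $s$ by the $q_j$, it does not matter whether these inequalities are strict. Every basic subset of $W$ is generically basic in $W$.

\subsection{Semialgebraic geometry}

The Euler characteristic of a semialgebraic set is $\chi(S)=\sum_C(-1)^{\dim C}$, summed over the cells of any cell decomposition. Thus $\chi(\R^k)=(-1)^k$, and $\chi$ counts the points of a finite set.

\begin{definition}
The model \eqref{eq:model} is \emph{real-identifiable} if $X_x$ is a single point for every $x\in\M$. It has \emph{odd fibers} if $X_x\subseteq\Theta$ and $\chi(X_x)$ is odd for every $x\in\M$.
\end{definition}

A real-identifiable model has odd fibers. We write $\Sper K$ for the set of orderings of a field $K$. A subset is \emph{constructible} if it is a finite Boolean combination of sets $\{c>0\}$ with $c\in K^\times$. We use the following standard facts.

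\begin{enumerate}[label=(S\arabic*)]
\item\label{S:generic} Let $W\subseteq\R^m$ be irreducible, $K=\R(W)$, and $\xi\in K^m$ the tuple of coordinate functions. For semialgebraic $S\subseteq W$, let $\widetilde S$ be the set of orderings of $K$ under which $\xi$ satisfies a quantifier-free description of $S$. This constructible set depends only on $S$, and its formation commutes with Boolean operations. It is empty if and only if $S$ is not Zariski dense in $W$ \cite[Chapter~7]{BCR}.
\item\label{S:loj} Let $S$ be closed and semialgebraic, and let $g,h$ be polynomials such that $g$ vanishes at every zero of $h$ in $S$. Then $|g|^\nu\le c(1+\|x\|^2)^k|h|$ on $S$ for some odd $\nu$, some $c>0$ and some $k\in\mathbb N$ \cite[2.6.2 and 2.6.6]{BCR}.
\item\label{S:fubini} For semialgebraic $S\subseteq\R^{k-1}\times\R$ with fibers $S_y\subseteq\R$, one has $\chi(S)=\sum_{j}j\,\chi(\{y:\chi(S_y)=j\})$ \cite[Chapter~4]{vdD}.
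\item\label{S:bertini} If a morphism from an irreducible complex variety to a projective space has an image of dimension at least two, then the preimage of a general hyperplane is irreducible \cite[Theorem~3.3.1]{Laz}.
\end{enumerate}

\subsection{Quadratic forms}

All fields have characteristic zero and all forms are non-degenerate. We write $k\eta$ for the orthogonal sum of $k$ copies of a form $\eta$, and $\eta_L$ for its extension to a field $L$. The \emph{Pfister form} $\pf{c_1,\dots,c_\nu}=\bigotimes_i\langle1,c_i\rangle$ has dimension $2^\nu$. Its signature is $2^\nu$ at the orderings where all $c_i$ are positive, and $0$ at the others. Besides Witt decomposition and cancellation we need three theorems.

\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q:springer} An anisotropic form stays anisotropic over an extension of odd degree (Springer, \cite[Theorem~VII.2.7]{Lam}).
\item\label{Q:pfister} If $\eta$ and $\pi$ have the same signature at every ordering, then $k\eta$ and $k\pi$ are Witt equivalent for some power of two $k$ (Pfister, \cite[Theorem~VIII.3.2]{Lam}).
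\item\label{Q:pure} Let $\gamma=\pf{c_1,\dots,c_\nu}=\langle1\rangle\perp\gamma'$ with $\nu\ge1$, and let $k$ be a power of two. If $k\gamma'$ represents $c\ne0$, then $k\gamma\cong k\pf{c,c_2',\dots,c_\nu'}$ for some $c_i'$ \cite[Theorem~X.1.10]{Lam}.
\end{enumerate}

\section{Implicitization with odd fibers}

We first find, over the generic point of a subvariety, a preimage of odd degree. It takes the place of the rational inverse. The inequalities which it satisfies descend to the subvariety, and the resulting generic descriptions can be glued. Formulas and the converse follow in Sections~\ref{sec:explicit} and~\ref{sec:converse}.

\subsection{Descent in odd degree}

\begin{lemma}\label{lem:odd}
Let $W\subseteq\R^m$ be irreducible, with $K$ and $\xi$ as in \ref{S:generic}. Suppose that $\chi(X_x)$ is odd for all $x$ in a Zariski dense subset of $W$. Then there are an extension $L/K$ of odd degree and $\vartheta\in L^n$ with $f_i(\vartheta)=0$ for all $i$, $u(\vartheta)\ne0$ and $\alpha(\vartheta)=\xi$.
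\end{lemma}

\begin{proof}
Call a subset of an algebraically closed field \emph{odd} if it is finite of odd cardinality, or if its complement is finite of even cardinality. By a \emph{condition} we mean a Boolean combination of polynomial equations with real coefficients. Let $\Phi_n(x,\theta)$ be the condition that all $f_i(\theta)=0$, $u(\theta)\ne0$ and $u(\theta)x=a(\theta)$. For $k=n,\dots,1$, let $\Phi_{k-1}(x,\theta_1,\dots,\theta_{k-1})$ state that the set of $\theta_k$ satisfying $\Phi_k(x,\theta_1,\dots,\theta_k)$ is odd. This set or its complement has cardinality at most the sum of the degrees of the polynomials in $\Phi_k$, so the statement is first-order. By quantifier elimination it is equivalent to one and the same condition over all algebraically closed fields containing $\R$.

If $x,\theta_1,\dots,\theta_{k-1}$ are real, then the set $S\subseteq\CC$ of solutions $\theta_k$ is finite or cofinite, and stable under conjugation. The real line with $j$ points removed has Euler characteristic $-j-1$. Hence $S$ is odd if and only if $\chi(S\cap\R)$ is odd. Fix $x\in\R^m$ and let $Y_k\subseteq\R^k$ be the real solution set of $\Phi_k(x,\cdot)$. Then \ref{S:fubini} gives $\chi(Y_k)\equiv\chi(Y_{k-1})\pmod 2$. Since $Y_n=X_x$, the condition $\Phi_0(x)$ holds if and only if $\chi(X_x)$ is odd.

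Thus $\Phi_0$ holds on a Zariski dense subset of $W$. This subset contains a point at which the polynomials in $\Phi_0$ vanish only if they belong to $I(W)$. Therefore $\Phi_0(\xi)$ holds. Put $L_0=K$, and suppose that $\Phi_{k-1}(\xi,\vartheta_1,\dots,\vartheta_{k-1})$ holds with the $\vartheta_i$ in an extension $L_{k-1}\subseteq\overline K$ of odd degree over $K$. The set of $\vartheta_k\in\overline K$ satisfying $\Phi_k$ is odd and stable under $\operatorname{Gal}(\overline K/L_{k-1})$. If it is cofinite, it contains a rational number. If it is finite, it contains an orbit of odd size. In both cases we can choose $\vartheta_k$ so that $L_k=L_{k-1}(\vartheta_k)$ has odd degree over $K$. Take $L=L_n$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $L/K$ have odd degree and let $C\subseteq\Sper K$ be constructible. Suppose that the preimage of $C$ in $\Sper L$ is $\{b_1>0,\dots,b_r>0\}$ with $b_j\in L^\times$. Then $C=\{q_1>0,\dots,q_r>0\}$ for some $q_j\in K^\times$.
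\end{lemma}

\begin{proof}
We first describe $C$ by some finite system of inequalities. If $C$ is empty, take $-1>0$. Otherwise choose $c_1,\dots,c_\nu\in K^\times$, with $\nu\ge r$, whose signs determine membership in $C$. Then $C$ is a disjoint union of sets $\{\epsilon_1c_1>0,\dots,\epsilon_\nu c_\nu>0\}$ for certain sign vectors $\epsilon$. The orthogonal sum $\eta$ of the corresponding Pfister forms has signature $2^\nu$ on $C$ and $0$ elsewhere.

Let $\pi=\pf{b_1,\dots,b_r,1,\dots,1}$ have dimension $2^\nu$. The forms $\eta_L$ and $\pi$ have the same signatures, so by \ref{Q:pfister} some $k\eta_L$ is Witt equivalent to $k\pi$. Let $\rho$ be the anisotropic part of $k\eta$ over $K$. By \ref{Q:springer}, $\rho_L$ is the anisotropic part of $k\pi$, and so $\dim\rho\le k2^\nu$. But $\rho$ has signature $k2^\nu$ on the non-empty set $C$ and signature $0$ elsewhere. Hence $\rho$ is positive definite exactly on $C$, and the entries of a diagonalization of $\rho$ give the required system.

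It remains to shorten a system $C=\{c_1>0,\dots,c_\nu>0\}$ with $\nu>r$. Put $\gamma=\pf{c_1,\dots,c_\nu}=\langle1\rangle\perp\gamma'$ and define $\pi$ as above for this $\nu$. Now $\gamma_L$ and $\pi$ have the same dimension and the same signatures, so $k\gamma_L\cong k\pi$ for a power of two $k$. Since $\nu>r$, the form $\pi$ contains $\langle1,1\rangle$. Cancelling $k\langle1\rangle$ shows that $k\gamma'_L$ represents $1$. By \ref{Q:springer} applied to $k\gamma'\perp\langle-1\rangle$, the form $k\gamma'$ represents $1$ over $K$. Then \ref{Q:pure} gives $k\gamma\cong k\pf{1,c_2',\dots,c_\nu'}$. Comparing signatures, we find $C=\{c_2'>0,\dots,c_\nu'>0\}$. We repeat this until at most $r$ inequalities remain, and pad with $1>0$.
\end{proof}

\subsection{Existence of Markov properties}

The passage from generic to exact descriptions is Br\"ocker's pasting argument.

\begin{lemma}\label{lem:glue}
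Let $S\subseteq\R^m$ be closed and semialgebraic. Suppose that $S\cap W$ is generically basic in $W$ with $r$ inequalities for every irreducible $W\subseteq\R^m$. Then for every algebraic set $V$, the set $S\cap V$ is cut out of $V$ by at most $r(\dim V+1)$ weak inequalities.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, starting from $\dim\emptyset=-1$. For each irreducible component $W_i$ of $V$, choose $s_i,q_{i1},\dots,q_{ir}$ describing $S\cap W_i$ generically. We may assume that $s_i$ is divisible by the $q_{ij}$ and vanishes on the other components. Then at most one $s_i$ is non-zero at any point of $V$. Put
\[
h=\sum_is_i^2,\qquad q_j=\sum_is_i^2q_{ij},\qquad Z=V\cap\{h=0\}.
\]
We have $\dim Z<\dim V$ and $V\cap\{q_1\ge0,\dots,q_r\ge0\}=(S\cap V)\cup Z$.

By induction, $S\cap Z$ is cut out of $Z$ by at most $r\dim V$ inequalities $g\ge0$. For each of them, $g$ vanishes at every zero of $h$ in the closed set $S\cap V\cap\{g\le0\}$. By \ref{S:loj}, a polynomial $\hat g=g^\nu+c(1+\|x\|^2)^kh$ with $\nu$ odd is non-negative on $S\cap V$. On $Z$ it has the sign of $g$. Hence the inequalities $q_j\ge0$ and $\hat g\ge0$ cut $S\cap V$ out of $V$.
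\end{proof}

\begin{theorem}\label{thm:main}
Suppose that the model \eqref{eq:model} is real-identifiable or, more generally, has odd fibers.
\begin{enumerate}[label=(\arabic*)]
\item For every irreducible algebraic set $W\subseteq\R^m$, the set $\M\cap W$ is generically basic in $W$ with $r$ inequalities.
\item The model has a Markov property if and only if it is a closed subset of $\{s\ne0\}$ for some $s\in A$. In this case there are $q_1,\dots,q_k\in A$, with $k\le r(\dim\M+1)$, such that
\[
\M=\{x\in\R^m: F(x)=0\text{ for }F\in I(\M),\ \ q_1(x)\ge0,\dots,q_k(x)\ge0,\ \ s(x)\ne0\}.
\]
\end{enumerate}
In particular, if $\Theta$ is compact or $\alpha\colon\Theta\to\R^m$ is proper, then $\M$ is defined by equations and weak inequalities.
\end{theorem}

\begin{proof}
(1) If $\M\cap W$ is not Zariski dense in $W$, take all $q_j=-1$. Otherwise Lemma~\ref{lem:odd} provides an extension $L$ of $K=\R(W)$ of odd degree and a preimage $\vartheta\in L^n$ of $\xi$. Let $C\subseteq\Sper K$ be the constructible set attached to $\M\cap W$ by \ref{S:generic}. Since the fibers over $\M$ lie in $\Theta$,
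\[
\text{for all }\theta\in X:\qquad \alpha(\theta)\in\M\iff p_1(\theta)\ge0,\dots,p_r(\theta)\ge0 .
\]
By the Tarski--Seidenberg principle this statement remains true in the real closure of $L$ at any ordering. Apply it to $\vartheta$. It shows that an ordering of $L$ restricts to an element of $C$ if and only if all $p_j(\vartheta)$ are non-negative in it. So Lemma~\ref{lem:descent} applies, with $b_j=p_j(\vartheta)$ if this is non-zero and $b_j=1$ otherwise. We obtain $C=\{q_1>0,\dots,q_r>0\}$. After multiplying by squares we may represent the $q_j$ by polynomials. By \ref{S:generic}, the symmetric difference of $\M\cap W$ and $W\cap\{q_1>0,\dots,q_r>0\}$ is not Zariski dense in $W$. This proves (1).

(2) A basic set is closed in the Zariski open set given by its inequation. Conversely, let $\M$ be a closed subset of $\{s\ne0\}$. Replace $X$ by $X\cap\{s\circ\alpha\ne0\}$ and $\alpha$ by $(\alpha,1/(s\circ\alpha))$. This is again a model of the form \eqref{eq:model}, with the same $\Theta$, the same $p_j$ and the same fibers through $\Theta$. Its image $S$ is the graph of $1/s$ over $\M$, which is closed in $\R^{m+1}$. By (1), Lemma~\ref{lem:glue} applies to $S$. Let $V$ be the algebraic set of pairs $(x,y)$ with $x$ in the Zariski closure of $\M$ and $ys(x)=1$. It has dimension $\dim\M$, so $S$ is cut out of $V$ by at most $r(\dim\M+1)$ weak inequalities. Substitute $y=1/s$ and multiply by even powers of $s$.
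\end{proof}

\subsection{Explicit constraints}\label{sec:explicit}

To obtain formulas, we express the parameters through one root of a univariate polynomial. This is the idea of a rational univariate representation \cite{Rouillier,Corniquel}. Let $\I=\langle f_i\rangle\subseteq\check A$ and $B=(\check A/\I)[1/u]$, and let $\phi\colon A\to B$ send $x_k$ to $a_k/u$. For $0\ne s\in A$ put $A_s=A[1/s]$ and $B_s=B[1/\phi(s)]$. The induced map $\phi_s$ makes $B_s$ an $A_s$-algebra.

\begin{definition}\label{def:inverse}
An \emph{algebraic inverse of degree $d$ over $s$} consists of a monic $\mu\in A_s[T]$ of degree $d\ge1$ and $\beta_1,\dots,\beta_n\in A_s[T]$ for which there is $\tau\in B_s$ such that
\begin{enumerate}[label=(\alph*)]
\item $\mu(\tau)=0$ and $\beta_i(\tau)=\theta_i$ in $B_s$ for all $i$, and
\item $1,\tau,\dots,\tau^{d-1}$ are linearly independent over $\phi_s(A_s)$.
\end{enumerate}
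Let $E=A_s[T]/\langle\mu\rangle$ and let $\psi\colon\check A\to E$ send $\theta_i$ to $\beta_i$. The \emph{norm} $\Nm(g)\in A_s$ of $g\in\check A$ is the determinant of multiplication by $\psi(g)$ on $E$. The inverse is \emph{full} if $\Nm(u)$ is a unit.
\end{definition}

\begin{remark}\label{rem:exist}
An algebraic inverse over $s$ is also one over every non-zero multiple of $s$. There are two main sources of full inverses.

(i) A rational map $\beta$ with $\beta\circ\alpha=\mathrm{id}$ modulo $\I$ is an inverse of degree one over its common denominator, with $\mu=T$. Multiplying $s$ by the numerator of $\Nm(u)=u\circ\beta$ makes it full. This removes no further point of $\M$, since $\phi_s(\Nm(u))=u$.

(ii) Suppose that $X$ is irreducible, that $\I=I(X)$, and that the Zariski closure $W$ of $\alpha(X)$ has dimension $\dim X$. Some linear form $\tau$ in the $\theta_i$ generates the finite extension $\R(X)/\R(W)$. Its minimal polynomial and the expressions of the $\theta_i$ in $\tau$ give an inverse of degree $[\R(X):\R(W)]$ over some $s\notin I(W)$. On $W$, the function $\Nm(u)$ is the field norm of $u$ and hence non-zero. So the inverse can be made full with $s\notin I(W)$.
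\end{remark}

Fix a full algebraic inverse. Expand the elements $\psi(f_i)$ and $x_k\psi(u)-\psi(a_k)$ in the basis $1,T,\dots,T^{d-1}$ of $E$. Let $\J\subseteq A$ be generated by the numerators of all their coefficients, and put
\[
V=\{x\in\R^m: F(x)=0\text{ for }F\in\J,\ s(x)\ne0\}.
\]

\begin{lemma}\label{lem:iso}
We have $\ker\phi_s=\J A_s$, and $\psi$ induces an isomorphism of $A_s$-algebras $B_s\cong E/\J E$. Consequently $\beta$ identifies $\{(x,t)\in V\times\R:\mu(x,t)=0\}$ with $X\cap\{s\circ\alpha\ne0\}$, and $\alpha$ becomes the projection to $x$. The same holds for complex points.
\end{lemma}

\begin{proof}
By (a), $T\mapsto\tau$ defines an $A_s$-algebra map $\varepsilon\colon E\to B_s$, and $\varepsilon\psi$ is the canonical map $\check A\to B_s$. So $\varepsilon$ annihilates the elements $\psi(f_i)$ and $x_k\psi(u)-\psi(a_k)$. By (b), $\phi_s$ annihilates their coefficients. Thus $\J A_s\subseteq\ker\phi_s$, and $\varepsilon$ induces $\bar\varepsilon\colon E/\J E\to B_s$.

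By fullness, $\psi(u)$ is a unit. Modulo $\J E$, the map $\psi$ sends $f_i$ to $0$ and $a_k/u$ to $x_k$, hence $\phi(s)$ to the unit $s$. It therefore induces an $A_s$-algebra map $\bar\psi\colon B_s\to E/\J E$ with $\bar\varepsilon\bar\psi=\mathrm{id}$. Every $F\in\ker\phi_s$ then lies in $A_s\cap\J E=\J A_s$. This proves the first claim. Given the first claim, (b) says that $\bar\varepsilon$ is injective, so $\bar\psi$ is an isomorphism. Taking homomorphisms to $\R$ or $\CC$ gives the rest.
\end{proof}

The norm extends to polynomials with auxiliary variables. For $p\in\check A$ write $\Nm(p+z)=\sum_{i=0}^dc_iz^i$, where $c_d=1$, and define
\[
\Nm_0(p)=\Nm(p),\qquad \Nm_k(p)=\sum_{i=0}^dc_i\delta_k^i\quad\text{with}\quad\delta_k=\frac{c_k^2}{c_0^2+\dots+c_d^2}\qquad(0<k<d).
\]
The denominators of these functions have no real zeros in $\{s\ne0\}$. Multiplying by their squares turns the sign conditions below into polynomial inequalities. A subset of $X$ is \emph{fiber-closed over $V$} if it contains every fiber $X_x$ with $x\in V$ that it meets. This is automatic if $d=1$ or if $\alpha$ is injective on $X$.

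\begin{theorem}\label{thm:explicit}
Suppose that $\alpha$ has a full algebraic inverse of odd degree $d$ over $s$.
\begin{enumerate}[label=(\arabic*)]
\item If $\Theta$ is fiber-closed over $V$, then
\[
\M\cap\{s\ne0\}=\{x\in V:\Nm(1+y_1p_1+\dots+y_rp_r)(x)\ge0\text{ for all }y\in\R^r_{\ge0}\}.
\]
\item If $\Theta_j=X\cap\{p_1\ge0,\dots,p_j\ge0\}$ is fiber-closed over $V$ for each $j\le r$, then
\[
\M\cap\{s\ne0\}=\{x\in V:\Nm_k(p_j)(x)\ge0\text{ for }1\le j\le r,\ 0\le k<d\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:iso}, $\M\cap\{s\ne0\}\subseteq V$. For $x\in V$ we have $\Nm(g)(x)=\prod_tg(\beta(x,t))$, where $t$ runs through the complex roots of $\mu(x,T)$ with multiplicity. The real roots correspond to the points of $X_x$, and the others come in conjugate pairs. Hence for real $g$,
\begin{equation}\label{eq:norm}
\Nm(g)(x)=|Q_g|^2\prod_{\theta\in X_x}g(\theta)^{m_\theta},\qquad\text{with }\sum_{\theta\in X_x}m_\theta\text{ odd},
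\end{equation}
where $Q_g$ is the product over the roots in the upper half-plane. If $x\in\M$, then all $p_j$ are non-negative on $X_x$, and \eqref{eq:norm} gives all the inequalities in (1) and (2). Now let $x\in V\setminus\M$.

(1) For $g=1+\sum_jy_jp_j$, the factor $Q_g$ is a complex polynomial in $y$ with value $1$ at $y=0$. The other factor is $\prod_v(1+y\cdot v)^{m_v}$, where $v$ runs through the distinct vectors $(p_1(\theta),\dots,p_r(\theta))$ with $\theta\in X_x$. Some $m_v$ is odd. This $v$ has a negative entry, so the hyperplane $1+y\cdot v=0$ meets the open orthant. Distinct vectors give distinct hyperplanes, and hence the product changes sign in the open orthant. It is negative on an open subset, on which $Q_g$ cannot vanish identically.

(2) The fiber $X_x$ is non-empty. Let $j$ be minimal such that it misses $\Theta_j$. Then $X_x\subseteq\Theta_{j-1}$, with $\Theta_0=X$, and so $p_j<0$ on $X_x$. The polynomial $P(z)=\Nm(p_j+z)(x)=\sum_ic_iz^i$ has the positive roots $-p_j(\theta)$ for $\theta\in X_x$. Therefore the least $k$ with $c_k\ne0$ is smaller than $d$. If $k=0$, then $\Nm_0(p_j)(x)<0$ by \eqref{eq:norm}. Otherwise put $\delta=\delta_k(x)\in(0,1)$. For $0<z\le\delta$, the Cauchy--Schwarz inequality gives
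\[
\Big(\sum_{i>k}c_iz^{i-k}\Big)^2\le\Big(\sum_{i>k}c_i^2\Big)\frac{\delta^2}{1-\delta^2}
=c_k^2\,\frac{1-\delta}{\delta}\cdot\frac{\delta^2}{1-\delta^2}=c_k^2\,\frac{\delta}{1+\delta}<c_k^2 .
\]
So $P$ has no root in $(0,\delta]$. In particular $P(\delta)\ne0$ and $p_j+\delta<0$ on $X_x$. By \eqref{eq:norm}, $\Nm_k(p_j)(x)=P(\delta)<0$.
\end{proof}

For equations, the parity of $d$ plays no role.

\begin{theorem}\label{thm:ideal}
Suppose that $\alpha$ has a full algebraic inverse of any degree over $s$, that $\I=I(\Theta)$, and that $\Theta\cap\{s\circ\alpha\ne0\}$ is Zariski dense in $\Theta$. Then $I(\M)=\J:s^\infty$.
\end{theorem}

\begin{proof}
A polynomial $F$ vanishes on $\M$ if and only if $\phi(F)=0$. By density, this holds if and only if $\phi(s^kF)=0$ for some $k$. Thus $I(\M)=A\cap\ker\phi_s$, and Lemma~\ref{lem:iso} applies.
\end{proof}

\begin{remark}
Consider the setting of \cite[Theorem~3.10]{BS} with finitely many constraints. Include the generators of the localizing monoid of the parameter ring among the $p_j$ and among the factors of $u$. Remark~\ref{rem:exist}(i) gives a full inverse of degree one whose $s$ has no zero on $\M$. The elements $x_k\psi(u)-\psi(a_k)$ are zero, and $\Nm=\psi$. So Theorem~\ref{thm:explicit}(2) describes $\M$ by the numerators of the images of the parameter constraints under $\psi$. This is the description in \cite{BS}, because their fullness condition makes positivity of the two localizing monoids equivalent. In the same way, Theorem~\ref{thm:ideal} extends \cite[Theorem~3.11]{BS}.
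\end{remark}

\subsection{The converse}\label{sec:converse}

In this subsection $X$ is irreducible, $\I=I(X)$, and $\Theta$ is Zariski dense in $X$. The Zariski closure $W$ of $\M$ is then irreducible and contains $\alpha(X)$. We assume that $e=\dim W\ge2$. A \emph{submodel} is the image of a set $\Theta\cap\{g_0\ne0,\ g_1\ge0,\dots,g_k\ge0\}$ with $g_i\in\check A$. We call it a \emph{weak submodel} if $g_0=1$. Equations can be imposed as pairs of inequalities.

We use the classical obstruction that the Zariski closure of the boundary of a basic set cannot run through its interior along a hypersurface.

\begin{lemma}\label{lem:obstruction}
Let $S\subseteq W$ be semialgebraic. Let $D_1$ and $D_2$ be sets of non-singular points of $W$ with the same Zariski closure $D$, irreducible of dimension $e-1$. Suppose that each point of $D_1$ is a limit of interior points of $S$ and of interior points of $W\setminus S$, and that $D_2$ lies in the interior of $S$. Then $S$ is not generically basic in $W$.
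\end{lemma}

\begin{proof}
Suppose that $S$ agrees with $W\cap\{q_1>0,\dots,q_k>0\}$ outside a proper algebraic subset of $W$. That subset is nowhere dense in the non-singular locus. The local ring of $W$ along $D$ is a discrete valuation ring. Write $q_j=h^{m_j}v_j$ with a uniformizer $h$ and units $v_j$. At all points of $D$ outside a proper algebraic subset, $h$ and the $v_j$ are regular, $v_j\ne0$, and $h$ has non-zero differential on $W$. Both $D_1$ and $D_2$ contain such points. Near such a point of $D_2$, each $q_j$ is positive on a dense set, so each $m_j$ is even. Near such a point of $D_1$, each $q_j$ then has constant sign off $\{h=0\}$. Hence $S$ or its complement has empty interior there, a contradiction.
\end{proof}

Let $X_\CC=\{\theta\in\CC^n:f_i(\theta)=0,\ u(\theta)\ne0\}$. It is irreducible, since $X$ is irreducible and Zariski dense in it. For a polynomial $g$ put $H_g=X_\CC\cap\{g=0\}$.

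\begin{lemma}\label{lem:bertini}
Let $F\subseteq X_\CC$ consist of two real points or of two conjugate non-real points. Let $\Lambda$ be the space of real polynomials of degree at most three which vanish on $F$. For $g\in\Lambda$ outside a proper algebraic subset, $H_g$ is an irreducible hypersurface in $X_\CC$.
\end{lemma}

\begin{proof}
The linear system $\Lambda\otimes\CC$ has base locus $F$. Since $X$ does not lie in a line, there is an affine-linear $\ell$ which vanishes on $F$ but not on $X$. The system contains $\ell,\ell\theta_1,\dots,\ell\theta_n$, so it defines a generically injective morphism on $X_\CC\setminus F$. By \ref{S:bertini}, $H_g\setminus F$ is irreducible for general $g$. All components of $H_g$ have dimension $\dim X-1\ge1$, so $H_g$ is irreducible too. Finally, $\Lambda$ is Zariski dense in $\Lambda\otimes\CC$.
\end{proof}

\begin{theorem}\label{thm:converse}
Under the assumptions of this subsection, the following are equivalent.
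\begin{enumerate}[label=(\alph*)]
\item There is $s\notin I(W)$ such that $X_x$ is a single point for all $x\in\M\cap\{s\ne0\}$.
\item There is $s\notin I(W)$ such that $\M'\cap\{s\ne0\}$ is basic for every weak submodel $\M'$.
\item Every submodel is generically basic in $W$.
\end{enumerate}
Moreover, (b) holds for all submodels in place of the weak ones if and only if $\alpha\colon X\to W$ is birational.
\end{theorem}

\begin{proof}
Let $X_0\subsetneq X$ be a Zariski closed set outside which $X$ is non-singular, $\alpha$ is a submersion into the non-singular locus of $W$, and no $p_j\notin\I$ vanishes. It exists by generic smoothness. The set $\Theta\setminus X_0$ is non-empty and open in $X$. If $\dim X=e$, choose $s_0\notin I(W)$ vanishing on $\alpha(X_0)$.

\emph{Step 1: (a) implies (b) and (c).} By (a), every submodel becomes real-identifiable when $X$ is replaced by $X\cap\{s\circ\alpha\ne0\}$. So Theorem~\ref{thm:main}(1) gives (c). Furthermore, $\alpha$ is injective on a Zariski dense semialgebraic subset of $X$, so $\dim X=e$. By Remark~\ref{rem:exist}(ii) we may assume that there is a full algebraic inverse over $s$. Since $\mu$ is monic, Lemma~\ref{lem:iso} shows that $\alpha$ is proper over $\{s\ne0\}$. Hence $\M'\cap\{s\ne0\}$ is closed in $\{s\ne0\}$ for every weak submodel $\M'$, and Theorem~\ref{thm:main}(2) gives (b).

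Each of (b) and (c) implies that all weak submodels are generically basic. In Steps 2 and 3 we assume this and deduce (a).

\emph{Step 2: $\dim X=e$.} Suppose that $\dim X>e$. Take $\theta'\in\Theta\setminus X_0$ and put $x=\alpha(\theta')$. Choose affine-linear functions $y_1,\dots,y_e$ on $\R^m$ which are local coordinates of $W$ centered at $x$. Choose an affine-linear $z\in\check A$ with $z(\theta')=0$ such that $(\alpha,z)\colon X\to W\times\R$ is a submersion at $\theta'$. Then $(\alpha,z)(\Theta)\supseteq U\times[0,\epsilon]$ for a small open coordinate box $U$ around $x$ and some $\epsilon>0$. After clearing denominators by $u^2$, the constraints
\[
0\le z\le\epsilon,\qquad(\epsilon-z)\,(y_1\circ\alpha)+z\,(y_2\circ\alpha)\ge0
\]
define a weak submodel. Its intersection with $U$ is $\{y_1\ge0\}\cup\{y_2\ge0\}$. Inside $U$, let $D_1=\{y_1=0,\ y_2<0\}$ and $D_2=\{y_1=0,\ y_2>0\}$. They are open subsets of one connected semialgebraic analytic manifold of dimension $e-1$. So they have the same Zariski closure, which is irreducible of that dimension. Lemma~\ref{lem:obstruction} gives a contradiction.

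\emph{Step 3: (a) holds with $s=s_0$.} Otherwise some $x$ with $s_0(x)\ne0$ has distinct preimages $\theta'\in\Theta$ and $\theta''\in X$. Let $\iota'$ and $\iota''$ be the local inverses of $\alpha$ near $x$ through these points. Polynomials of degree at most three can have arbitrary values and gradients at two points. By Lemma~\ref{lem:bertini} we can therefore choose $g$ vanishing at $\theta'$ and $\theta''$ such that $H_g$ is irreducible and the functions $y_1=g\circ\iota'$ and $y_2=g\circ\iota''$ have linearly independent differentials at $x$. Complete them to local coordinates.

Let $\M'$ be the weak submodel given by $g\ge0$ and a small closed ball around $\theta'$. On a small coordinate box $U$ around $x$ we have $\M'\cap U=\{y_1\ge0\}$. Inside $U$, let $D_1=\{y_1=0\}$ and $D_2=\{y_2=0,\ y_1>0\}$. The sets $\iota'(D_1)$ and $\iota''(D_2)$ are semialgebraic subsets of $H_g$ of dimension $e-1$, so both are Zariski dense in $H_g$. Hence $I(D_1)$ and $I(D_2)$ both equal the prime ideal of those $G\in A$ for which $G\circ\alpha$ vanishes on $H_g$. Again Lemma~\ref{lem:obstruction} gives a contradiction.

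\emph{Step 4: inequations.} If $\alpha$ is birational, it has a full inverse of degree one over some $s\notin I(W)$. By Lemma~\ref{lem:iso}, substituting $\beta$ into the constraints describes $\M'\cap\{s\ne0\}$ for every submodel $\M'$.

Conversely, suppose that (b) holds for all submodels. Then (a) holds and $\dim X=e$. Assume that $d=[\R(X):\R(W)]>1$. Passing to a multiple, we find one $s\notin I(W)$ which serves in (a) and in (b) for all submodels, is divisible by $s_0$, and over which there is a full inverse of degree $d$ with invertible discriminant. Take $x\in\M$ with $s(x)\ne0$. By Lemma~\ref{lem:iso} it has $d$ preimages in $X_\CC$. Let $\theta'$ be the only real one, and let $\theta''$ be another. Let $U\subseteq\Theta\cap\{s\circ\alpha\ne0\}$ be a connected open semialgebraic neighborhood of $\theta'$ in $X$.

Apply Lemma~\ref{lem:bertini} to $\theta''$ and its conjugate. The elements of $\Lambda$ which take both signs on $U$ form an open set. It is non-empty: if the $i$-th coordinate $c$ of $\theta''$ is non-real, multiply $(\theta_i-c)(\theta_i-\bar c)$ by an affine-linear function which changes sign on $U$. So we can choose such a $g$ with $H_g$ irreducible and $g(\theta')\ne0$. Its zero set in $U$ disconnects $U$, hence has dimension $e-1$ and is Zariski dense in $H_g$.

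By assumption, $S=\alpha(\Theta\cap\{g\ne0\})\cap\{s\ne0\}$ is given by equations, weak inequalities and an inequation $v\ne0$. By continuity, the equations and weak inequalities hold on all of $\alpha(U)$. By (a), the set $\alpha(U\cap\{g=0\})$ is disjoint from $S$, so $v$ vanishes on it. Then $v\circ\alpha$ vanishes on $H_g$, which contains $\theta''$. Thus $v(x)=0$, although $x=\alpha(\theta')\in S$. This contradiction shows that $d=1$.
\end{proof}

\section{Real-identifiable statistical models}

We begin with inverses of degree one. We then turn to two latent variable models of degree three, which have no rational inverse.

\subsection{Rationally identifiable models}

Suppose that the parameters are recovered on $\Theta$ by rational functions whose denominators have no zero on $\M$. Choose the $f_i$ to generate $I(\Theta)$. Remark~\ref{rem:exist}(i) and Theorem~\ref{thm:explicit} then give an exact Markov property for $\M$ and for each of its submodels. One does not have to extend $\alpha$ to a birational map of the ambient spaces or to determine the sign of any denominator.

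\begin{example}[Lyapunov models]
The Lyapunov model of a directed graph consists of the solutions $\Sigma$ of $M\Sigma+\Sigma M^{\mathsf T}=-C$, where $C$ is fixed and positive definite, and $M$ is stable and supported on the graph. Stability is a basic condition by the Hurwitz criterion. For a simple graph, the equation is a linear system in $M$ whose coefficient matrix $L(\Sigma)$ has full column rank on the model \cite{DHADH}. The normal equations give an inverse of degree one with denominator $\det(L^{\mathsf T}L)$. So arbitrary polynomial constraints on $M$ can be transferred, also in the presence of cycles. The positivity questions raised for the $3$-cycle in \cite{BS} need not be settled for this purpose. For sparsity constraints, an implicit description is already given in \cite{ABHM}.
\end{example}

\subsection{Models with a skewed factor}

Let $Y=\lambda Z+\varepsilon$ with $\lambda\in\R^k$. Here $\varepsilon\sim\mathcal N(0,\Omega)$ is independent of $Z$, and $Z$ has a known distribution with mean $0$, variance $1$ and non-zero skewness. A standardized half-normal $Z$ gives the centered skew-normal family \cite{AD}. The third cumulant, divided by the skewness of $Z$, and the covariance matrix are
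\[
(\kappa,\Sigma)=\alpha(\lambda,\Omega)=(\lambda^{\otimes3},\ \Omega+\lambda\lambda^{\mathsf T}).
\]
Let $X$ be the space of all pairs $(\lambda,\Omega)$ with $\Omega$ symmetric, and let $\Theta$ be given by $\Omega\succeq0$. If $\zeta$ is a primitive cube root of unity, then $(\zeta\lambda,\Sigma-\zeta^2\lambda\lambda^{\mathsf T})$ has the same image as $(\lambda,\Omega)$. So there is no rational inverse. However, $\alpha$ is injective and proper on $X$. By Theorem~\ref{thm:main}, every weak submodel is defined by equations and weak inequalities, and this description is exact also on the Gaussian locus $\kappa=0$.

\begin{example}[Graphical constraints on the noise]
A full inverse of degree three over $s=\kappa_{111}$ is given by
\[
\mu=T^3-\kappa_{111},\qquad\lambda_i=T\kappa_{11i}/\kappa_{111},\qquad\Omega=\Sigma-\lambda\lambda^{\mathsf T}.
\]
Every minor of $\Omega$ has the form $a-b$, where $a$ is the same minor of $\Sigma$ and $b$ is a quadratic form in $\lambda$ with coefficients in $\R[\Sigma]$. On the model its norm is $a^3-b^3$. This is a polynomial in $\kappa$ and $\Sigma$ with the sign of $a-b$. Hence each conditional independence statement for $\varepsilon$, and each sign constraint on one of its partial correlations, becomes a single polynomial constraint. For instance, $\omega_{ij}=0$ becomes $\sigma_{ij}^3=\kappa_{iii}\kappa_{jjj}$.
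\end{example}

\begin{example}[A linear constraint]\label{ex:linear}
Let $k=1$, so that $(\kappa,\sigma)=(\lambda^3,\omega+\lambda^2)$ and we may take $s=1$. For $p=\omega-\lambda-3$ we find
\[
\Nm(p)=(\sigma-3)^3-3(\sigma-3)\kappa-\kappa-\kappa^2 .
\]
This vanishes at $(\kappa,\sigma)=(1,2)$, although $p=-3$ at the real preimage $(\lambda,\omega)=(1,1)$. So the norms alone do not describe the submodel $p\ge0$. At this point $\Nm(p+z)=z^2(z-3)$ and $\delta_2=9/10$, and the inequality $\Nm_2(p)\ge0$ of Theorem~\ref{thm:explicit} excludes it.

The submodel $p<0$ has no Markov property. The polynomial in its inequation would vanish at the boundary points $(\lambda^3,\lambda^2+\lambda+3)$ for $\lambda>0$, and hence for all complex $\lambda$. Taking $\lambda=\zeta$ gives $(1,2)$, which belongs to the submodel. Thus the closedness condition in Theorem~\ref{thm:main}(2) is not automatic.
\end{example}

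\subsection{Homoscedastic Gaussian mixtures}

Consider a centered mixture of two univariate normal distributions with means $m_1<0<m_2$ and common variance $\omega\ge0$. Put $v=-m_1m_2>0$ and $w=m_1+m_2$. The cumulants are
\[
(\kappa_2,\kappa_3,\kappa_4)=\alpha(v,w,\omega)=(\omega+v,\ vw,\ vw^2-2v^2),
\]
and we take $X=\{v\ne0\}$. The classical cubic for $v$ (see \cite{AAR}) gives a full inverse over $s=\kappa_3$:
\[
\mu=T^3+\tfrac12\kappa_4T-\tfrac12\kappa_3^2,\qquad(v,w,\omega)=\big(T,\ (2T^2+\kappa_4)/\kappa_3,\ \kappa_2-T\big).
\]
By Descartes' rule, $\mu$ has at most one positive root. So $\alpha$ is injective on $\{v>0\}$ and maps this set homeomorphically onto an open subset of $\R^3$. The model is thus globally identifiable.

\begin{example}[Non-negative excess kurtosis]
Let $p_1=vw^2-2v^2$ and $p_2=\omega$. On $X\cap\{p_1\ge0\}$ we have $v>0$ and $\kappa_3\ne0$. There $\mu$ is strictly increasing in $T$, so the fibers are single points, although $\alpha$ is not injective on $X$. Theorem~\ref{thm:explicit}(2) gives an exact Markov property for this model and all its weak submodels, with three inequalities for each inequality on the parameters.
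\end{example}

\begin{example}[Bounded variance]\label{ex:bad}
The model $\M$ with parameter space $\{v>0,\ 0\le\omega\le1\}$ has no Markov property, not even generically. Indeed,
\[
\alpha(-\tfrac14,0,1)=(\tfrac34,0,-\tfrac18)=\alpha(\tfrac14,0,\tfrac12)
\]
is an interior point of $\M$. Let $D_2$ be the image of a small disc around $(-\frac14,0,1)$ in the plane $\omega=1$, and let $D_1$ be the image of the half-plane $\{v>0,\ \omega=1\}$. Both have the same Zariski closure as the image of the whole plane, which is an irreducible surface. Lemma~\ref{lem:obstruction} applies.

This example also shows that the parity assumption in Theorem~\ref{thm:main} cannot be dropped. Adjoin square roots of $v$, $\omega$ and $1-\omega$ as new parameters. The model is unchanged, and now $\Theta=X$ contains all fibers.
\end{example}

\section{Applications and discussion}

\subsection{Markov properties}

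Theorem~\ref{thm:converse} turns the question whether polynomial side information on the parameters can always be expressed generically by a Markov property into a count of real solutions. The count must include solutions without statistical meaning. In Example~\ref{ex:bad}, it is a solution with negative variance $v$ that prevents a description by one system.

We note three limits of the results. Theorem~\ref{thm:main} bounds the number of inequalities but not their degrees, and the formulas of Theorem~\ref{thm:explicit} apply only where $s\ne0$. The converse concerns the family of all submodels, so an individual model may be basic without being real-identifiable. Finally, label switching usually produces fibers of even cardinality, in which case Theorem~\ref{thm:ideal} yields the equations but our results on inequalities do not apply.

\subsection{Model equivalence and vanishing ideals}

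The equivalence test of \cite[Section~5.2]{BS} pulls the Markov property of each model back to the parameter space of the other and checks it there. It uses no other feature of the models, so it now applies to all models described exactly by Theorem~\ref{thm:explicit}(2).

Zariski closures can be compared under weaker assumptions. Let $\M_1$ satisfy the hypotheses of Theorem~\ref{thm:ideal}, and let $\M_2=\alpha_2(\Theta_2)$ be a model with irreducible Zariski closure and $s\notin I(\M_2)$. Since $I(\M_2)$ is prime, it contains $I(\M_1)=\J:s^\infty$ if and only if it contains $\J$. It therefore suffices to substitute $\alpha_2$ into the generators of $\J$, and the saturation need not be computed. This extends the procedure of \cite[Section~5.3]{BS} to finitely identifiable models with a known algebraic inverse.

\begin{thebibliography}{99}

\bibitem{AAR} D.~Agostini, C.~Am\'endola and K.~Ranestad, \emph{Moment identifiability of homoscedastic Gaussian mixtures}, Found. Comput. Math. 21 (2021).

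\bibitem{AK} S.~Akbulut and H.~King, \emph{Topology of Real Algebraic Sets}, Springer, 1992.

\bibitem{ABHM} C.~Am\'endola, T.~Boege, B.~Hollering and P.~Misra, \emph{Structural identifiability of graphical continuous Lyapunov models}, arXiv:2510.04985.

\bibitem{ABR} C.~Andradas, L.~Br\"ocker and J.~M.~Ruiz, \emph{Constructible Sets in Real Geometry}, Springer, 1996.

\bibitem{AD} A.~Azzalini and A.~Dalla Valle, \emph{The multivariate skew-normal distribution}, Biometrika 83 (1996).

\bibitem{BLS} K.~J.~Becher, D.~B.~Leep and C.~Schubert, \emph{Semiorderings and stability index under field extensions}, Israel J. Math. 199 (2014).

\bibitem{BR} A.~Bia{\l}ynicki-Birula and M.~Rosenlicht, \emph{Injective morphisms of real algebraic varieties}, Proc. Amer. Math. Soc. 13 (1962).

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BKMS} T.~Boege, K.~Kubjas, P.~Misra and L.~Solus, \emph{Colored Gaussian DAG models}, arXiv:2404.04024.

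\bibitem{BS} T.~Boege and L.~Solus, \emph{Real birational implicitization for statistical models}, arXiv:2410.23102.

\bibitem{Broecker} L.~Br\"ocker, \emph{On basic semialgebraic sets}, Exposition. Math. 9 (1991).

\bibitem{Corniquel} F.~Corniquel, \emph{Solving parametric polynomial systems using generic rational univariate representation}, arXiv:2602.06817.

\bibitem{DHADH} P.~Dettling, R.~Homs, C.~Am\'endola, M.~Drton and N.~R.~Hansen, \emph{Identifiability in continuous Lyapunov models}, SIAM J. Matrix Anal. Appl. 44 (2023).

\bibitem{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{GS} L.~Gaillard and M.~Safey El Din, \emph{Solving parameter-dependent semi-algebraic systems}, arXiv:2402.07782.

\bibitem{GKS} M.~Garrote-L\'opez, N.~Kushnerchuk and L.~Solus, \emph{On unirational varieties with poset parameterizations}, arXiv:2607.17777.

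\bibitem{Lam} T.~Y.~Lam, \emph{Introduction to Quadratic Forms over Fields}, American Mathematical Society, 2005.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{Rouillier} F.~Rouillier, \emph{Solving zero-dimensional systems through the rational univariate representation}, Appl. Algebra Engrg. Comm. Comput. 9 (1999).

\bibitem{Solus} L.~Solus, \emph{Algebraic implicitization techniques in the graphical models program}, arXiv:2608.27636.

\bibitem{SDL} N.~Sturma, M.~Drton and D.~Leung, \emph{Testing many constraints in possibly irregular models using incomplete U-statistics}, J. R. Stat. Soc. Ser. B 86 (2024).

\end{thebibliography}

\end{document}
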